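# LINKING NUMBERS IN DEHN FILLINGS AND CYCLIC COVERS BY COMPARISON

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.H. Przytycki and A. Yasuhara gave four exact matrix formulas for linking numbers: in a Dehn filling, in the double and the $p$-fold cyclic branched covers of a knot, and in the infinite cyclic cover of its complement. We prove all four by one short argument. The difference between the unknown linking number and a known one is a linear function of a homology class, and its values on the gluing curves determine it. No bounding chain has to be solved for, and no surgery diagram of a cover is used.

## Introduction

Let $K\cup K_1\cup K_2$ be an oriented link in $S^3$, and let $F$ be a compact connected surface, orientable or not, with boundary $K$ and disjoint from $K_1\cup K_2$. Put $Y=S^3-F$. Choose closed curves $a_1,\dots,a_n$ in the interior of $F$ that form a basis of $H_1(F)$. For a $1$-cycle $x$ in $Y$ set
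$$V(x)=(\operatorname{lk}(x,a_1),\dots,\operatorname{lk}(x,a_n)).$$
By Alexander duality, $V:H_1(Y)\to\mathbb Z^n$ is an isomorphism.

Take intervals normal to $F$ along $a_s$, short enough to miss $K_1\cup K_2$. Their end points trace a cycle $\hat a_s$, oriented so that it covers $a_s$ with degree two. If $F$ is oriented, then $\hat a_s=a_s^++a_s^-$ is the sum of the positive and negative push-offs. The *Goeritz matrix* is $G=(\operatorname{lk}(\hat a_r,a_s))$, and for oriented $F$ the *Seifert matrix* is $M=(\operatorname{lk}(a_r^+,a_s))$. Thus
$$V(\hat a_s),\quad V(a_s^+),\quad V(a_s^-)\quad\text{are the $s$-th rows of}\quad G,\quad M,\quad M^T.$$
It is classical that $G$ is symmetric and nonsingular [8], and that $\det(M-M^T)=1$ [2]. In particular $tM-M^T$ is invertible over $\mathbb Q(t)$. If $F$ is a disk, then $n=0$ and the matrix products below are $0$.

Let $X_p$ be the $p$-fold cyclic cover of $S^3$ branched over $K$, and let $X_\infty$ be the infinite cyclic cover of $S^3-K$. Both carry the lifted orientation. Except for $X_2$, we require $F$ to be a Seifert surface. The preimage of $Y$ consists of copies $Y_k$ of $Y$, called *sheets*, and a lifted path passes to an adjacent sheet each time its projection crosses $F$. We write $x_k$ for the copy of $x$ in $Y_k$, and $K_{ik}$ for that of $K_i$.

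Chains are finite, integral and in general position. For disjoint $1$-cycles $x,y$ in an oriented rational homology $3$-sphere $X$, the linking number is
$$\operatorname{lk}_X(x,y)=\frac{C\cdot y}{c},\qquad\text{where }\partial C=cx,\quad 0\ne c\in\mathbb Z.$$
It is symmetric and additive. Let $\tau$ be the generating covering translation of $X_\infty$ that moves in the positive normal direction of $F$. For $1$-cycles $x,y$ in $X_\infty$ such that $x$ misses every $\tau^hy$, the linking pairing is
$$\widetilde{\operatorname{lk}}(x,y)=\frac{\sum_h t^h\,(C\cdot\tau^hy)}{c(t)},\qquad\text{where }\partial C=c(\tau)x,\quad 0\ne c(t)\in\mathbb Z[t,t^{-1}].$$
It is well defined because $H_1(X_\infty)$ is a torsion module and $H_2(X_\infty)=0$ [2]. It is additive, and replacing $C$ by $\tau C$ shows that $\widetilde{\operatorname{lk}}(\tau x,y)=t\,\widetilde{\operatorname{lk}}(x,y)$.

Przytycki and Yasuhara [17] computed these numbers exactly, and not only modulo $\mathbb Z$ or $\mathbb Z[t,t^{-1}]$. For the covers they used matrix expressions that go back to Y.W. Lee [13]. Our Theorems 1.1, 2.1, 3.1 and 4.1 are their Theorems 1.1, 2.3, 3.2 and 4.1. Only the proofs are ours, and they use no result of [17].

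In Section 1 we treat Dehn fillings. The formula for integral homology spheres is due to J. Hoste [9]. Versions were also given by J.C. Cha and K.H. Ko [3, Theorem 3.1], by C. Lescop [14, Lemma 9.5], and by P.M. Gilmer and S.Yu. Orevkov [7, Proposition A.1]. Short proofs are thus available here and our saving is modest, but this case displays the method. Our one tool is Lemma 1.3, for which we claim no novelty. The cancellation behind it occurs, for one particular chain, in the proof of [17, Theorem 1.1]. The homological nature of such differences is also familiar from the theory of generalized linking numbers [5], [16, Appendix]. Our point is that this lemma replaces all the constructions used for the covers.

In Sections 2 and 3 we treat branched covers. The proofs in [17] locate the lifted knots in the surgery diagrams of S. Akbulut and R. Kirby [1] and then apply the surgery formula. The argument closest to ours is that of Cha and Ko [4, Section 2], for finite covers and orientable surfaces. They solve a linear system for cycles on $F$, choose a $2$-chain in each sheet, glue these chains, and count intersections. Our system (3.1) has the same coefficient matrix as theirs. Its unknowns, however, are the corrections to the linking numbers themselves, so nothing is left to construct once it is solved. The same reasoning handles nonorientable surfaces.

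In Section 4 we treat $X_\infty$. Modulo $\mathbb Z[t,t^{-1}]$ the formula is the description of the Blanchfield pairing by C. Kearton [11] and J. Levine [15], which was reproved by S. Friedl and M. Powell [6]. The proof of the exact formula in [17] puts $F$ in disk-band form, builds chains for a dual basis from the adjugate of $tM-M^T$, and reduces a general link to that basis. Another route is to sum the Taylor series that T. Tsukamoto and Yasuhara [18] obtain from iterated intersections of Seifert surfaces. Here the formula follows from the single equation (4.1).

## 1. Dehn fillings

Let $S$ be a compact oriented $3$-manifold bounded by tori $T_1,\dots,T_m$. Let $\mu_i,\delta_i\subset T_i$ be oriented simple closed curves such that the Dehn fillings $S_\mu$ and $S_\delta$ are rational homology spheres. Equivalently, the columns $[\mu]=([\mu_i])$ and $[\delta]=([\delta_i])$ are bases of $H_1(S;\mathbb Q)$. Define the invertible matrix $B$ by $[\delta]=B[\mu]$.

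Orient $T_i$ as the boundary of the attached solid torus. Assume that $q_i=\mu_i\cdot\delta_i\neq0$, and put $Q=\operatorname{diag}(q_1,\dots,q_m)$. Let $J_i\subset S_\mu$ and $J'_i\subset S_\delta$ be the cores, oriented to meet positively the meridian disks bounded by $\mu_i$ and $\delta_i$. Inside the respective solid tori we have the homologies
$$\delta_i\sim q_iJ_i,\qquad \mu_i\sim-q_iJ'_i. \tag{1.1}$$
The *surgery-linking matrices* $L$ and $L'$, called $G$ and $H$ in [17], have entries
$$L_{ij}=\operatorname{lk}_{S_\mu}(J_i,J_j),\quad L'_{ij}=\operatorname{lk}_{S_\delta}(J'_i,J'_j)\quad(i\ne j),\qquad L_{ii}=\frac{B_{ii}}{q_i},\quad L'_{ii}=-\frac{(B^{-1})_{ii}}{q_i}.$$
For a $1$-cycle $x$ in $S$ put $W(x)=(\operatorname{lk}_{S_\mu}(x,J_1),\dots,\operatorname{lk}_{S_\mu}(x,J_m))$.

**Theorem 1.1.** (1) *$B=QL$ and $B^{-1}=-QL'$.*

(2) *Every oriented link $K_1\cup K_2$ in the interior of $S$ satisfies*
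$$\operatorname{lk}_{S_\delta}(K_1,K_2)-\operatorname{lk}_{S_\mu}(K_1,K_2)=-W(K_1)L^{-1}W(K_2)^T.$$

For $p_i/q_i$-surgery on a link in $S_\mu=S^3$ we have $B_{ii}=p_i$. This gives the following special case.

**Corollary 1.2.** *Suppose that surgery on a rationally framed link in $S^3$, with linking matrix $L$, yields a rational homology sphere. Then the surgery changes the linking number of two disjoint knots $K_1,K_2$ in the link exterior by $-W(K_1)L^{-1}W(K_2)^T$.* $\square$

We now give the lemma on which all four proofs rest. Let $y$ be an oriented knot in the interior of an oriented $3$-manifold $N$, and let $R$ be $\mathbb Q$ or $\mathbb Q(t)$. A *linking function for $y$ in $N$* is an additive map $f$ from the $1$-cycles of $N-y$ to $R$ such that
$$f(\partial C)=C\cdot y$$
for every $2$-chain $C$ in $N$ whose boundary misses $y$. For example, if $N$ lies in a rational homology sphere $X$, then $\operatorname{lk}_X(\,\cdot\,,y)$ is a linking function by definition.

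**Lemma 1.3.** *The difference of two linking functions for $y$ in $N$ is induced by a homomorphism $H_1(N)\to R$.*

**Proof.** By general position, the $1$-cycles of $N-y$ map onto $H_1(N)$. A cycle in the kernel has the form $\partial C$, and both functions take the value $C\cdot y$ on it. $\square$

**Proof of Theorem 1.1.** (1) The cores miss $S$, so $W$ is linear on $H_1(S;\mathbb Q)$. Since $W(\mu_i)$ is the $i$-th unit vector, $W(x)$ lists the coordinates of $[x]$ in the basis $[\mu]$. Hence $W(\delta_i)$ is the $i$-th row of $B$, and (1.1) gives $B_{ij}=q_iL_{ij}$ for $i\neq j$. For $i=j$ this equality is the definition of $L_{ii}$. Exchanging $\mu$ and $\delta$ gives $B^{-1}=-QL'$.

(2) Put $y=K_2$. By Lemma 1.3 there is a column vector $d$ such that
$$\operatorname{lk}_{S_\delta}(x,y)-\operatorname{lk}_{S_\mu}(x,y)=W(x)\,d$$
for all $1$-cycles $x$ in $S-y$. Take $x=\delta_i$. The first term vanishes, because $\delta_i$ bounds a disk in $S_\delta-y$. By (1.1), $\operatorname{lk}_{S_\mu}(\delta_i,y)=q_i\operatorname{lk}_{S_\mu}(J_i,y)$. Thus $-QW(y)^T=Bd=QLd$, and so $d=-L^{-1}W(y)^T$. Now take $x=K_1$. $\square$

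## 2. Double branched covers

We return to the notation of the Introduction. In this section $F$ may be nonorientable. Throughout, a term $\delta_{kl}\operatorname{lk}(x,y)$ is read as $0$ when $k\ne l$, even if $x=y$.

**Theorem 2.1.** *For $i,j,k,l\in\{1,2\}$ with $(i,k)\ne(j,l)$,*
$$\operatorname{lk}_{X_2}(K_{ik},K_{jl})-\delta_{kl}\operatorname{lk}(K_i,K_j)=(-1)^{\delta_{kl}}\,V(K_i)G^{-1}V(K_j)^T.$$

We first record what Lemma 1.3 says about any $X_p$ that is a rational homology sphere. Fix $y=K_j$ and an index $l$, and consider the map $x\mapsto\operatorname{lk}_{X_p}(x_k,y_l)$. If $k=l$, it is a linking function for $y$ in $Y$, and so is $\operatorname{lk}(\,\cdot\,,y)$. If $k\neq l$, it is a homomorphism on $H_1(Y)$, because $Y_k$ misses $y_l$. Since $V$ is an isomorphism, there are therefore columns $d_1,\dots,d_p\in\mathbb Q^n$ such that
$$\operatorname{lk}_{X_p}(x_k,y_l)=\delta_{kl}\operatorname{lk}(x,y)+V(x)\,d_k. \tag{2.1}$$
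Here $x$ is any $1$-cycle in $Y$, required to miss $y$ only when $k=l$. We write $v=V(y)^T$.

**Proof of Theorem 2.1.** Let $x$ be a knot in $Y-y$, and let $E\subset S^3$ be a Seifert surface for $x$ transverse to $K$ and $y$. The preimage of $E$ in $X_2$ has boundary $x_1+x_2$, and it meets $y_l$ exactly as $E$ meets $y$. Hence
$$\operatorname{lk}_{X_2}(x_1+x_2,y_l)=\operatorname{lk}(x,y).$$
Such knots $x$ generate $H_1(Y)$, so (2.1) gives $d_1+d_2=0$.

Next push $\hat a_s$ through $F$, moving each point to the other end of its normal interval. This homotopy misses $K\cup y$ and returns the oriented cycle $\hat a_s$ to itself. Each point crosses $F$ once, so the homotopy lifts to one from $(\hat a_s)_1$ to $(\hat a_s)_2$. These two cycles therefore have the same linking number with $y_l$. By (2.1), for $s=1,\dots,n$, this says
$$2\delta_{1l}\,v+Gd_1=2\delta_{2l}\,v+Gd_2.$$
Since $d_1+d_2=0$, we obtain $d_l=-G^{-1}v$, and $d_k=G^{-1}v$ for $k\ne l$. Now take $x=K_i$ in (2.1). $\square$

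## 3. Cyclic branched covers

Let $F$ be a Seifert surface, let $p\ge2$, and suppose that $X_p$ is a rational homology sphere. As in [17, Section 3], number the sheets $Y_1,\dots,Y_p$ cyclically so that the positive side of $F$ in $Y_k$ is glued to the negative side of $F$ in $Y_{k+1}$.

Let $M_p$ be the block tridiagonal matrix with $p-1$ diagonal blocks $M+M^T$, with blocks $-M^T$ just above the diagonal and $-M$ just below it. It presents $H_1(X_p)$ [10], and hence is nonsingular. For $1\le k\le p-1$, let $V^k(x)$ be the row of $p-1$ blocks whose $k$-th block is $V(x)$ and whose other blocks vanish. Put $V^0(x)=V^p(x)=0$ and
$$\lambda^{(k,l)}(K_i,K_j)=V^k(K_i)\,M_p^{-1}\,V^l(K_j)^T\qquad(0\le k,l\le p).$$

**Theorem 3.1.** *For $i,j\in\{1,2\}$ and $1\le k,l\le p$ with $(i,k)\ne(j,l)$,*
$$\operatorname{lk}_{X_p}(K_{ik},K_{jl})-\delta_{kl}\operatorname{lk}(K_i,K_j)=\bigl(-\lambda^{(k-1,l-1)}+\lambda^{(k-1,l)}+\lambda^{(k,l-1)}-\lambda^{(k,l)}\bigr)(K_i,K_j).$$

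The terms with an upper index $0$ or $p$ vanish. Deleting them gives the six cases listed in [17, Theorem 3.2].

**Proof.** We use (2.1) with $y=K_j$. Pushing through $F$ carries $(a_s^+)_k$ to $(a_s^-)_{k+1}$ in the complement of $y_l$. Hence
$$\delta_{kl}\,v+Md_k=\delta_{k+1,l}\,v+M^Td_{k+1}\qquad(k\in\mathbb Z/p). \tag{3.1}$$
Summing over $k$ gives $(M-M^T)\sum_k d_k=0$, so $\sum_kd_k=0$. The partial sums $u_k=d_1+\dots+d_k$ thus satisfy $u_0=u_p=0$ and $d_k=u_k-u_{k-1}$. For $1\le k\le p-1$, equation (3.1) becomes
$$-Mu_{k-1}+(M+M^T)u_k-M^Tu_{k+1}=(\delta_{k+1,l}-\delta_{kl})\,v.$$
In other words $M_pu=(V^{l-1}(y)-V^l(y))^T$, where $u$ is the column with blocks $u_1,\dots,u_{p-1}$. Therefore
$$V(x)\,d_k=\bigl(V^k(x)-V^{k-1}(x)\bigr)u=\bigl(V^k(x)-V^{k-1}(x)\bigr)M_p^{-1}\bigl(V^{l-1}(y)-V^l(y)\bigr)^T.$$
Now take $x=K_i$ and expand. $\square$

## 4. Infinite cyclic covers

Let $F$ be a Seifert surface. As in [17, Section 4], number the sheets of $X_\infty$ so that $Y_{k+1}=\tau Y_k$. The negative side of $F$ in $Y_k$ is then glued to the positive side of $F$ in $Y_{k+1}$. This order is opposite to that of Section 3.

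**Theorem 4.1.** *For every $k\in\mathbb Z$,*
$$\widetilde{\operatorname{lk}}(K_{1k},K_{2k})-\operatorname{lk}(K_1,K_2)=(1-t)\,V(K_1)(tM-M^T)^{-1}V(K_2)^T.$$

When $K_2$ is a parallel of $K_1$ with $\operatorname{lk}(K_1,K_2)=0$, the left side is by definition the $\eta$-function of S. Kojima and M. Yamasaki [12]. So we recover the following consequence, also drawn in [17].

**Corollary 4.2.** $\eta(K,K_1;t)=(1-t)\,V(K_1)(tM-M^T)^{-1}V(K_1)^T$. $\square$

**Proof of Theorem 4.1.** Put $y=K_2$, $v=V(y)^T$ and $f(x)=\widetilde{\operatorname{lk}}(x_k,y_k)$. A $2$-chain in $Y_k$ misses $\tau^hy_k$ for all $h\ne0$, so $f$ is a linking function for $y$ in $Y$. By Lemma 1.3 there is a column $d\in\mathbb Q(t)^n$ such that
$$f(x)=\operatorname{lk}(x,y)+V(x)\,d.$$
Pushing through $F$ carries $(a_s^-)_k$ to $\tau\bigl((a_s^+)_k\bigr)$ in the complement of all lifts of $y$. Hence $f(a_s^-)=t\,f(a_s^+)$ for every $s$, that is,
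$$v+M^Td=t\,(v+Md). \tag{4.1}$$
Thus $d=(1-t)(tM-M^T)^{-1}v$. Now take $x=K_1$. $\square$

## References

[1] S. Akbulut and R. Kirby, Branched covers of surfaces in 4-manifolds, *Math. Ann.* **252** (1980), 111–131.

[2] G. Burde and H. Zieschang, *Knots*, de Gruyter Studies in Mathematics **5**, Walter de Gruyter, 1985.

[3] J.C. Cha and K.H. Ko, Signatures of links in rational homology spheres, arXiv:math/0108197.

[4] J.C. Cha and K.H. Ko, Signatures of covering links, arXiv:math/0108206.

[5] D. Cimasoni and V. Turaev, A generalization of several classical invariants of links, *Osaka J. Math.* **44** (2007), 531–561.

[6] S. Friedl and M. Powell, A calculation of Blanchfield pairings of 3-manifolds and knots, arXiv:1512.04603.

[7] P.M. Gilmer and S.Yu. Orevkov, Signatures of real algebraic curves via plumbing diagrams, arXiv:1510.06377.

[8] C.McA. Gordon and R.A. Litherland, On the signature of a link, *Invent. Math.* **47** (1978), 53–69.

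[9] J. Hoste, A formula for Casson's invariant, *Trans. Amer. Math. Soc.* **297** (1986), 547–562.

[10] L.H. Kauffman, Branched coverings, open books and knot periodicity, *Topology* **13** (1974), 143–160.

[11] C. Kearton, Blanchfield duality and simple knots, *Trans. Amer. Math. Soc.* **202** (1975), 141–160.

[12] S. Kojima and M. Yamasaki, Some new invariants of links, *Invent. Math.* **54** (1979), 213–228.

[13] Y.W. Lee, A rational invariant for knot crossings, *Proc. Amer. Math. Soc.* **126** (1998), 3385–3392.

[14] C. Lescop, Surgery formulae for finite type invariants of rational homology 3-spheres, arXiv:math/0703347.

[15] J. Levine, Knot modules I, *Trans. Amer. Math. Soc.* **229** (1977), 1–50.

[16] G. Massuyeau, Splitting formulas for the LMO invariant of rational homology three-spheres, arXiv:1309.4565.

[17] J.H. Przytycki and A. Yasuhara, Linking numbers in rational homology 3-spheres, cyclic branched covers and infinite cyclic covers, *Trans. Amer. Math. Soc.* **356** (2004), 3669–3685. Theorem numbers refer to arXiv:math/0111203.

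[18] T. Tsukamoto and A. Yasuhara, A factorization of the Conway polynomial and covering linkage invariants, arXiv:math/0405481.
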